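\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\bd}{\boldsymbol{d}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Almost all Chow--Veronese varieties are nondefective]{Almost all Chow--Veronese varieties and their joins are nondefective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chow--Waring problem of Abo and Vannieuwenhoven asks how many terms $\ell_1^{d_1}\cdots\ell_k^{d_k}$, with $\ell_j$ linear, are needed to express a generic form of degree $d$ in $n+1$ variables. Torrance and Vannieuwenhoven conjectured that the parameter count gives the answer for every partition $(d_1,\dots,d_k)$ of $d\ge3$, with a short list of exceptions. We prove their conjecture in all but finitely many cases. We even allow every term its own partition: all joins of Chow--Veronese varieties have the expected dimension if $d\ge600$ and $n$ is arbitrary, or if $d\ge4$ and $n$ is large. For ternary forms of degree at least three we classify the defective joins completely; there are two. The proof is an induction on $n$ via a specialization that splits tangent spaces between a hyperplane and its residual in exactly the required proportion.
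\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $U$ be the space of complex linear forms in $x_0,\dots,x_n$. The space $S_d(U)$ of $d$-forms has dimension $N(n,d)=\binom{n+d}{d}$. Waring's problem asks for the least $s$ such that a generic $d$-form is a sum of $s$ powers $\ell^d$. Chow's problem asks the same for products $\ell_1\cdots\ell_d$. Abo and Vannieuwenhoven \cite{AV}, and Catalisano, Chiantini, Geramita, and Oneto \cite{CCGO}, placed both problems in one family. For a partition $\bd=(d_1,\dots,d_k)$ of $d$, a \emph{$\bd$th Chow--Waring decomposition} of a form $F$ is an expression
\begin{equation}\label{eq:CW}
F=\sum_{i=1}^s \ell_{i,1}^{d_1}\cdots\ell_{i,k}^{d_k},\qquad \ell_{i,j}\in U.
\end{equation}
The least possible $s$ is the \emph{$\bd$th Chow--Waring rank} of $F$. The \emph{Chow--Waring problem} is to find this rank for generic $F$.

Geometrically, the summands in \eqref{eq:CW} form the \emph{Chow--Veronese variety} $CV_{n,\bd}\subset\P(S_d(U))$, of dimension $kn$. The sums of $s$ terms are dense in its secant variety $\sigma_s(CV_{n,\bd})$. There is no need for all terms to have the same shape. If $\bd_1,\dots,\bd_s$ are partitions of $d$ with $k_1,\dots,k_s$ parts, then the sums whose $i$th term has shape $\bd_i$ are dense in the join of $CV_{n,\bd_1},\dots,CV_{n,\bd_s}$. This join has dimension at most
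\begin{equation}\label{eq:expected}
\min\Bigl\{\sum_{i=1}^s(k_in+1),\ N(n,d)\Bigr\}-1 .
\end{equation}
We call it \emph{nondefective} if its dimension equals \eqref{eq:expected}, and \emph{defective} otherwise.

Torrance and Vannieuwenhoven \cite[Conjecture 1.1]{TV} conjectured that, for $d\ge3$, the only defective varieties $\sigma_s(CV_{n,\bd})$ are the seven known ones:
\begin{itemize}
\item[--] $\bd=(3)$ and $(n,s)=(4,7)$;
\item[--] $\bd=(4)$ and $(n,s)=(2,5),(3,9),(4,14)$; and
\item[--] $\bd=(2,1)$ and $s=n=2,3,4$.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\bd_1,\dots,\bd_s$ be arbitrary partitions of $d$. The join of $CV_{n,\bd_1},\dots,CV_{n,\bd_s}$ is nondefective in each of the following cases:
\begin{itemize}
\item[(i)] $d\ge600$, and $n$ is arbitrary;
\item[(ii)] $d\ge4$ and $n\ge n_0$, where $n_0$ is an absolute constant; and
\item[(iii)] $d\ge3$ and $n\le2$, with the two exceptions $\sigma_2(CV_{2,(2,1)})$ and $\sigma_5(CV_{2,(4)})$.
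\end{itemize}
\end{theorem}

The conjecture is known for $d=3$ by \cite{AH95,AV,TV}. Hence the theorem solves the Chow--Waring problem for all partitions at once, up to finitely many cases.

\begin{corollary}\label{cor:rank}
Only finitely many varieties $\sigma_s(CV_{n,\bd})$ with $d\ge3$ are defective. In the cases covered by Theorem \ref{thm:main}, the generic $\bd$th Chow--Waring rank for a partition $\bd$ with $k$ parts is
\[
\left\lceil \frac{N(n,d)}{kn+1}\right\rceil .
\]
\end{corollary}

We also obtain uniqueness of shorter decompositions.

\begin{corollary}\label{cor:unique}
Let $(n,d)$ be as in Theorem \ref{thm:main} with $n\ge2$, and let $\bd$ have $k\ge3$ parts. If $(s+1)(kn+1)\le N(n,d)$, then a generic form of type \eqref{eq:CW} determines its $s$ summands up to order.
\end{corollary}

We do not prove the whole conjecture. Our argument does not reach the finite range $4\le d<600$, $3\le n<n_0$. A value of $n_0$ can be computed from the proof, and we have not tried to optimize either constant.

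The conjecture was previously known for the following families. The case $\bd=(d)$ is the Alexander--Hirschowitz theorem \cite{AH95}. The case $\bd=(d-1,1)$ was conjectured in \cite{CGG}, proved for $n\le3$ in \cite{Ballico}, reduced to cubics in \cite{BCGI}, and completed in \cite{AV}. For the Chow variety, whose secant varieties were studied in \cite{AB}, the known cases include $n=2$ \cite{Abo}, $s\le35$ \cite{Torrance}, and $n=3$ or $d=3$ \cite{TV}. For arbitrary partitions, \cite{CCGO} treats binary forms, $s=2$, and some other small values of $s$.

The closest general results are those of Blomenhofer and Casarotti \cite{BC1,BC2}, which build on ideas of \AA dlandsvik \cite{Adl} and Nenashev \cite{Nen}. They imply that $\sigma_s(CV_{n,\bd})$ is nondefective if $s$ differs from $N(n,d)/(kn+1)$ by at least $kn+1$, and they give analogous bounds for joins. The remaining window contains the generic rank, and its width is unbounded.

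The proof of Theorem \ref{thm:main} is an induction on $n$. Its framework is the differential Horace method \cite{AH95,AH00}, combined, as in \cite{ABGO}, with the argument of Blomenhofer and Casarotti. That method is designed for zero-dimensional schemes, and the tangent spaces to $CV_{n,\bd}$ are in general not spans of such schemes. Two observations replace the scheme structure. First, on a graded, translation-invariant linear system, the tangent space at $f=\prod\ell_j^{d_j}$ can be divided by $f$, after which it simply imposes $k$ critical points. Second, when two factors of $f$ collide, the direction of the collision can be used to remove either $n-1$ or $n-2$ conditions from a hyperplane. Since these numbers are consecutive, we can leave exactly the right number of conditions on the hyperplane.

In the language of arithmetic complexity, a list of partitions is the shape of a homogeneous $\Sigma\Pi\Sigma$ circuit in which each linear form feeds one product gate, possibly several times. Theorem \ref{thm:main} gives the dimension of the set of forms computed by circuits of any such shape.

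The paper is organized as follows. Section \ref{sec:prelim} studies the conditions imposed by a single tangent space. Section \ref{sec:induction} describes the specialization and states the base cases (Proposition \ref{prop:base}) and the inductive step (Proposition \ref{prop:step}). The inductive step is proved in Section \ref{sec:inductive}. In Section \ref{sec:base} we establish the base cases and conclude.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge3$ is fixed, and we put $m=dn+1$.

\subsection{Tangent spaces and their limits}
Let $d_1,\dots,d_r$ be positive integers with sum $d$, and let $\Gamma\subseteq\{j\mid d_j\ge2\}$. We call this datum a \emph{block}. The elements of $\Gamma$ are its \emph{marks}, and $k=r+|\Gamma|\le d$ is its \emph{weight}. Given linear forms $\ell_1,\dots,\ell_r$ and $v_j$ for $j\in\Gamma$, set
\[
f=\prod_{j}\ell_j^{d_j},\qquad g_j=f/\ell_j^2,\qquad
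Q=\langle f/\ell_1,\dots,f/\ell_r\rangle+\langle v_jg_j\mid j\in\Gamma\rangle,\qquad T=Q\cdot U .
\]
Since $\ell_j\cdot (f/\ell_j)=f$ and $\ell_j\cdot v_jg_j=v_j\cdot (f/\ell_j)$, we have $\dim T\le kn+1$. Unless stated otherwise, the linear forms are generic. For a block without marks, $T$ is the affine tangent space to the Chow--Veronese variety at $[f]$. A block of weight one is called a \emph{double point}.

\begin{remark}\label{rem:collision}
Suppose that the indices $1$ and $2$ are unmarked, and let $\ell_2=\ell_1+tv$. Then $\langle f/\ell_1,f/\ell_2\rangle=\langle \ell_1,v\rangle f/(\ell_1\ell_2)$. Letting $t\to0$, we obtain a block of the same weight, in which the two indices are replaced by one marked index with exponent $d_1+d_2$. We call this specialization a \emph{collision}. By collisions, a block of weight $k$ can be given $\lfloor k/2\rfloor$ marks.
\end{remark}

\subsection{Linear systems}
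Let $P_e=P_e(n)$ be the space of polynomials of degree at most $e$ in $z_1,\dots,z_n$, and write $\partial_i=\partial/\partial z_i$. We identify $P_e$ with the dual of $S_e(U)$ by
\[
\bigl\langle\varphi,(x_0+a_1x_1+\dots+a_nx_n)^e\bigr\rangle=\varphi(a).
\]
The monomial bases are dual up to nonzero scalars, and
\begin{equation}\label{eq:adjoint}
\langle\varphi,x_nq\rangle=\tfrac1e\langle\partial_n\varphi,q\rangle\qquad\text{for } q\in S_{e-1}(U).
\end{equation}
For subspaces $W\subseteq S_e(U)$ and $L\subseteq P_e$, let $L(-W)=L\cap W^\perp$. Its codimension in $L$ is the \emph{rank of $W$ on $L$}. We say that $W$ \emph{kills} $L$ if $L(-W)=0$. We always pair $T$ with $P_d$ and $Q$ with $P_{d-1}$; the smaller spaces $P_e$ are regarded as subspaces of these.

The affine group of $\C^n$ acts on $P_e$, and dually on $S_e(U)$ through a subgroup of $GL(U)$. We say that $L$ \emph{degenerates} to $L'$ if $L'$ lies in the closure of the orbit of $L$. By semicontinuity, the rank of generic blocks on $L$ is at least their rank on $L'$. For example, $z_n^iP_e$ degenerates to $P_e$ by translation in $z_n$.

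A \emph{staircase} is a space spanned by monomials and closed under all $\partial_i$ and all $z_h\partial_i$ with $h<i$. By Borel's fixed point theorem, applied to the triangular affine transformations, every subspace of $P_e$ degenerates to a staircase in $P_e$.

\begin{lemma}\label{lem:divide}
Let $L$ be a staircase. Let $\ell_j=x_0+\sum_i a_{ji}x_i$ with $a_j\in\C^n$, and let $v_j\in\langle x_1,\dots,x_n\rangle=\C^n$.
\begin{itemize}
\item[(i)] If $L\subseteq P_d$, then the rank of $T$ on $L$ equals that of the functionals
\[
\varphi(0),\qquad \partial_i\varphi(a_j)\quad(\text{all } i,j),\qquad \partial_{v_j}\partial_i\varphi(a_j)\quad(\text{all } i,\ j\in\Gamma).
\]
\item[(ii)] Let $E$ be a set of unmarked indices with $d_j\ge2$. If $L\subseteq P_{d-1}$, then the rank of $Q+\sum_{j\in E}g_jU$ on $L$ equals that of the functionals
\[
\varphi(a_j)\quad(\text{all } j),\qquad \partial_{v_j}\varphi(a_j)\quad(j\in\Gamma),\qquad \partial_i\varphi(a_j)\quad(\text{all } i,\ j\in E).
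\]
The same holds for $x_0$ times this space and $L\subseteq P_d$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $x_0=1$. The monomials $x^\beta$ with $z^\beta\notin L$ span an ideal $I$ of $\C[x_1,\dots,x_n]$. The rank of a space of forms on $L$ is the dimension of its image in the local Artinian ring $A=\C[x_1,\dots,x_n]/I$. As $f$ is a unit of $A$, we may divide by $f$.

In (i) we obtain the span of $1$, the $x_i/\ell_j$, and the $x_iv_j/\ell_j^2$ with $j\in\Gamma$. For $\ell=1+\sum a_ix_i$, write $\log\ell=\sum_{\beta\ne0}c_\beta a^\beta x^\beta$, and put $c_0=1$. All $c_\beta$ are nonzero. Identify $A$ with $L^*$ by sending $c_\beta x^\beta$ to the functional that extracts the coefficient of $z^\beta$. Then $1$ becomes $\varphi(0)$, and $\log\ell$ becomes $\varphi(a)-\varphi(0)$. Differentiating once and twice with respect to $a$ proves (i).

In (ii) we obtain the span of the $1/\ell_j$, the $v_j/\ell_j^2$ with $j\in\Gamma$, and the $x_i/\ell_j^2$ with $j\in E$. Now argue with the series $1/\ell$ in place of $\log\ell$.
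\end{proof}

The normalization in the lemma is harmless, since $Q$ depends only on the lines $\langle\ell_j\rangle$ and on $v_j$ modulo $\ell_j$.

\begin{lemma}\label{lem:ranks}
Let $L\subseteq P_e$ be any subspace, with $e\le d$, and consider a generic block of weight $k$.
\begin{itemize}
\item[(i)] The rank of $T$ on $L$ is at least $\min\{k,\dim L\}$. If $e<d$, then the rank of $Q$ on $L$ is $\min\{k,\dim L\}$.
\item[(ii)] If $1\le j\le n$ and $\dim L\ge N(j-1,e)+2m$, then $T$ has rank at least $kj+1$ on $L$.
\item[(iii)] If $e<d$ and $\dim L\ge N(n-1,e)+2m$, then $Q+\sum_{j\in E}g_jU$ has rank $k+n|E|$ on $L$, for $E$ as in Lemma \ref{lem:divide}.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $L$ is a staircase. We impose the functionals of Lemma \ref{lem:divide} one point at a time. A generic point, or a generic point with a generic tangent direction, has maximal rank on every linear system. This gives (i).

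For (ii), leave $\varphi(0)$ aside; it is independent of the other functionals, which vanish on constants. At each stage, the remaining system has dimension greater than $N(j-1,e)+n$. It therefore degenerates to a staircase with a monomial of degree at least two that involves some $z_i$ with $i\ge j$. Such a staircase contains $z_i$ and $z_1z_i$ for all $i\le j$. Specialize the next point to the origin, and its direction to the $z_1$-axis. We see that it imposes at least $j$ conditions, and at least $2j$ if it is marked.

In (iii), the remaining system always has dimension greater than $N(n-1,e)$. So it degenerates to a staircase containing $P_1$, on which the value and the first derivatives at a point are independent.
\end{proof}

\section{Induction}\label{sec:induction}

\subsection{Subabundance and superabundance}
A \emph{collection} $\cS$ is a finite list of blocks. If their weights are $k_1,\dots,k_s$, we write
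\[
w(\cS)=\sum_i k_i,\qquad \lambda_n(\cS)=\sum_i(k_in+1)=\lambda_{n-1}(\cS)+w(\cS).
\]
Let $\rk(\cS,L)$ be the rank on $L$ of the sum of the spaces $T$, with all linear forms generic. Let $\TT(n;\cS)$ be the statement
\[
\rk(\cS,P_d(n))=\min\{\lambda_n(\cS),N(n,d)\}.
\]
For blocks without marks, Terracini's lemma shows that $\TT(n;\cS)$ is equivalent to the nondefectivity of the corresponding join. We shall use the Alexander--Hirschowitz theorem in the following form: $\TT(n;\cS)$ holds if $n\ge5$ and $\cS$ consists of double points.

We call $\cS$ \emph{subabundant} if $\lambda_n(\cS)\le N(n,d)$, \emph{superabundant} if $\lambda_n(\cS)\ge N(n,d)$, and \emph{saturated} if $\lambda_n(\cS)\ge N(n,d)-n$. A collection that is not saturated can be enlarged by double points to one that is saturated and subabundant. The statement for the enlarged collection implies the original one. Hence it suffices to treat saturated collections.

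The base of the induction is the next proposition. It is proved in Section \ref{sec:base}, independently of the inductive step.

\begin{proposition}\label{prop:base}
Let $n\le2$ and $3\le e\le d$. Then $\rk(\cS,P_e)=\min\{\lambda_n(\cS),N(n,e)\}$ for every collection $\cS$, unless $n=2$ and either $e=3$ and $\cS$ consists of two blocks of weight two, or $e=4$ and $\cS$ consists of five double points.
\end{proposition}

\subsection{The specialization}\label{sec:spec}
Let $H=\langle x_0,\dots,x_{n-1}\rangle$, and abbreviate
\[
N_0=N(n-1,d),\qquad N_1=N(n-1,d-1),\qquad N'=N(n,d-1),\qquad N''=N(n,d-2).
\]
Thus $N(n,d)=N_0+N'$ and $N'=N_1+N''$. We call $(n,d)$ \emph{admissible} if either $n=3$ and $d\ge600$, or $n,d\ge4$ and
\begin{equation}\label{eq:adm}
N_0\ge(n+2)m^2,\qquad \frac23N_1-\frac{N_0}{n-1}\ge\frac32m^2 .
\end{equation}
In the first case $N_0\ge300d$. In the second, $n,d\le m/4$ and $m\ge17$.

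Let $(n,d)$ be admissible and let $\cS$ be saturated. Since $N(n,d)=N_0(n+d)/n$, we have
\begin{equation}\label{eq:enough}
\lambda_{n-1}(\cS)\ge\frac{n-1}{n}\bigl(N(n,d)-n\bigr)\ge N_0+\frac{N_0}{n}-n\ge N_0+nm+n^2 .
\end{equation}

We shall divide $\cS$ into four parts $\cA$, $\cB$, $\cC$, and $\cR$, with the following roles.
\begin{itemize}
\item[--] The blocks of $\cA$ are placed in $H$.
\item[--] The part $\cB$ consists of double points that approach $H$. Each leaves a single condition in $S_d(H)$.
\item[--] The blocks of $\cC$ may undergo collisions, after which $p$ of their marks in total are declared \emph{lifted}. These blocks are placed in $H$, except for the forms $v_j$ at the lifted marks. Of the lifted marks, $c$ are called \emph{bent} and the others \emph{vertical}. A vertical mark removes $n-1$ conditions from $S_d(H)$, and a bent mark removes $n-2$.
\item[--] The blocks of $\cR$ remain generic.
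\end{itemize}
For a set $I$ of bent marks, let $\cC^I$ be obtained from $\cC$ by unmarking all lifted marks that are not in $I$. Write $\cC^\circ=\cC^\emptyset$. We arrange that
\begin{equation}\label{eq:balance}
\lambda_{n-1}(\cA\cup\cC^\circ)+|\cB|+c=N_0
\end{equation}
in one of two ways. In both, $\cR$ consists of all blocks not otherwise used.

\smallskip
\noindent\textbf{Type A.} Suppose that $\cS$ contains at least $m$ double points. Set $m$ of them aside, and order the other blocks arbitrarily. Let $\cA$ be the longest initial segment with $\lambda_{n-1}(\cA)\le N_0$. By \eqref{eq:enough} it is a proper segment, so $N_0-\lambda_{n-1}(\cA)\le d(n-1)$. Let $\cB$ consist of $N_0-\lambda_{n-1}(\cA)$ of the reserved double points, and let $\cC=\emptyset$.

\smallskip
\noindent\textbf{Type B.} Suppose that $\cS$ contains at most $N_0/(2n)$ double points. Order $\cS$ arbitrarily, and let $\cL$ be the shortest initial segment whose excess $\epsilon=\lambda_{n-1}(\cL)-N_0$ is at least $n^2$. Then $\epsilon\le n^2+d(n-1)$, and the blocks of weight at least two contribute at least $N_0/2$ to $\lambda_{n-1}(\cL)$. We take $\cB=\emptyset$ and $\cA=\cL\setminus\cC$, where $\cC\subseteq\cL$ is chosen as follows.
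\begin{itemize}
\item[--] If $n\ge4$, let $p=\lceil\epsilon/(n-1)\rceil$ and $c=p(n-1)-\epsilon$. Then
\[
0\le c\le n-2<p\le n+d+2\le m.
\]
There are at least $N_0/(2m)\ge m$ blocks of weight at least two in $\cL$. Let $\cC$ be any $p$ of them. Lift one mark in each, and let any $c$ of these marks be bent.
\item[--] If $n=3$, let $p=c=\epsilon\le2d+9$. A block of weight $k\ge2$ offers $\lfloor k/2\rfloor\ge k/3$ marks. Take such blocks one at a time, lifting all their marks, and stop when $p$ marks have been lifted. This uses blocks with $w(\cC)\le3p+d\le8d$ and $\lambda_2(\cC)\le20d$, so enough blocks are available.
\end{itemize}
In both cases $p(n-1)-c=\epsilon$, which is \eqref{eq:balance}.

\begin{proposition}\label{prop:step}
Let $(n,d)$ be admissible and let $\cS$ be saturated. Choose a specialization of type A or B. If $\TT(n-1;\cA\cup\cC^I)$ holds for every set $I$ of bent marks, then $\TT(n;\cS)$ holds.
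\end{proposition}

For small $d$, the pair $(n,d)$ is admissible only when $n$ is large, so the induction cannot start in the plane. We then use the vertical marks to produce double points, and start from the Alexander--Hirschowitz theorem.

\begin{corollary}\label{cor:induction}
\leavevmode
\begin{itemize}
\item[(i)] If $(n,d)$ is admissible and $\TT(n-1;\cS)$ holds for all $\cS$, then $\TT(n;\cS)$ holds for all $\cS$.
\item[(ii)] For each $d\ge4$ and all sufficiently large $n$, the statement $\TT(n;\cS)$ holds for all $\cS$.
\end{itemize}
\end{corollary}

\begin{proof}
Since $m\le N_0/(2n)$, every saturated collection has a specialization of one of the two types. This proves (i).

Fix $d\ge4$. The left-hand sides in \eqref{eq:adm} are asymptotic to $n^d/d!$ and $(\frac23-\frac1d)n^{d-1}/(d-1)!$. So there is an $n_1\ge5$ such that $(n,d)$ is admissible for all $n\ge n_1$. Put $q_{n_1}=N(n_1,d)$, and $q_n=q_{n-1}+dn+1$ for $n>n_1$.

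\emph{Claim 1. For $n\ge n_1$, the statement $\TT(n;\cS)$ holds if $\cS$ contains at least $q_n$ double points.} For $n=n_1$, the double points alone kill $P_d$. For $n>n_1$, we may assume that $\cS$ is saturated. Use type A, with the unreserved double points listed first. Then $\cA$ either consists of double points or contains at least $q_{n-1}$ of them. So $\TT(n-1;\cA)$ holds, and Proposition \ref{prop:step} applies.

As $q_n=O(n^2)$, there is an $n_2\ge n_1$ such that $(q_n+m)m\le N_0/2$ for all $n\ge n_2$. Let $q=q_{n_2}$.

\emph{Claim 2. For $n\ge n_2$, the statement $\TT(n;\cS)$ holds if $\cS$ contains $q$ blocks whose weights satisfy $\sum(k_i-1)\le n-n_2$.} For $n=n_2$ this is Claim 1. Let $n>n_2$, and assume that $\cS$ is saturated. If it has at least $q+m$ double points, use type A with $q$ double points in $\cA$. Otherwise use type B, with the blocks ordered by increasing weight. The first $q$ blocks lie in $\cL$, because $qm\le N_0$. If one of them is not a double point, put it in $\cC$ with a vertical mark; this is possible since $c<p$. In all cases, each $\cA\cup\cC^I$ satisfies the hypothesis of the claim for $n-1$. The claim follows by induction.

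A saturated collection has at least $q$ blocks by \eqref{eq:enough}. Hence Claim 2 applies to all saturated collections once $n\ge n_2+qd$.
\end{proof}

\section{The inductive cases: Proof of Proposition \ref{prop:step}}\label{sec:inductive}

We keep the notation and hypotheses of Proposition \ref{prop:step}, and write $x=x_n$. Put
\[
K=w(\cA),\qquad \mu=n|\cB|+w(\cC)+p(n-1)-c .
\]
By \eqref{eq:balance},
\begin{equation}\label{eq:total}
\lambda_n(\cS)=N_0+K+\mu+\lambda_n(\cR),
\qquad\text{and so}\qquad \lambda_n(\cR)+\mu\ge N'-K-n .
\end{equation}
We have $\lambda_{n-1}(\cA)/n\le K\le N_0/(n-1)$. The construction gives $\lambda_{n-1}(\cA)\ge N_0-m^2$ and $\mu\le m(n+d)$ if $n\ge4$. It gives $\lambda_2(\cA)\ge N_0-20d$ and $\mu\le10d+9$ if $n=3$. Therefore,
\begin{equation}\label{eq:bounds}
\begin{aligned}
K&\ge m^2+m &&\text{and} & \mu&\le m^2/2 &&\text{if } n\ge4,\\
K&\ge15d &&\text{and} & \mu&\le11d &&\text{if } n=3 .
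\end{aligned}
\end{equation}

We need three lemmas. The first is an approximate form of the theorem for $n=3$.

\begin{lemma}\label{lem:three}
Let $d\ge600$ and $0\le e\le d$. Every collection $\cS'$ satisfies
\[
\rk(\cS',P_e(3))\ge\min\{\lambda_3(\cS'),\ N(3,e)-15d\}.
\]
\end{lemma}

\begin{proof}
If $N(2,e)\le8d$, impose the blocks one at a time and apply Lemma \ref{lem:ranks}(ii) with $j=3$, noting that $8d+2m\le15d$.

Now let $N(2,e)>8d$, so that $e\ge5$, and argue by induction on $e$. Choose a maximal subcollection $\cA'$ with $\lambda_2(\cA')\le N(2,e)$, and let $\cR'$ be its complement. Let $L\subseteq P_e$ be the system left after imposing $\cR'$. Substituting $tz_3$ for $z_3$ and letting $t\to0$, we degenerate $L$ to a subspace of $P_e(2)\oplus L'$, where $L'\subseteq z_3P_{e-1}$ has the same dimension as $L\cap z_3P_{e-1}$. Since $z_3P_{e-1}$ degenerates to $P_{e-1}$, induction gives
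\[
\dim L'\le\max\{N(3,e-1)-\lambda_3(\cR'),\ 15d\}.
\]
The spaces $x_3Q$ of the blocks in $\cA'$ vanish on $P_e(2)$. By \eqref{eq:adjoint} and Lemma \ref{lem:ranks}(i), they have rank $\min\{w(\cA'),\dim L'\}$ on $L'$. By Proposition \ref{prop:base}, the blocks of $\cA'$ leave a subspace of dimension $\delta=N(2,e)-\lambda_2(\cA')$ in $P_e(2)$. Hence $\cS'$ leaves a subspace of $P_e$ of dimension at most
\[
\delta+\max\{\dim L'-w(\cA'),\ 0\}.
\]
If $\cR'=\emptyset$, this equals $N(3,e)-\lambda_3(\cS')$, because $\dim L'=N(3,e-1)\ge N(2,e)/2\ge w(\cA')$. Otherwise $\delta\le2d$ and $w(\cA')\ge(N(2,e)-\delta)/3\ge2d$. The bound is then at most $\max\{N(3,e)-\lambda_3(\cS'),15d\}$.
\end{proof}

\begin{lemma}\label{lem:fill}
Every collection $\cR'$ with $\lambda_n(\cR')+\mu\ge N'-K-n$ kills $z_n^2P_{d-2}$.
\end{lemma}

\begin{proof}
It suffices to kill $P_e$, where $e=d-2$. The hypothesis implies
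\begin{equation}\label{eq:surplus}
\lambda_n(\cR')\ge N''+N_1-\frac{N_0}{n-1}-n-\mu .
\end{equation}

Let $n=3$. By Lemma \ref{lem:three}, a subcollection with $\lambda_3$ between $N''$ and $N''+m$ leaves a system of dimension at most $15d$. By Lemma \ref{lem:ranks}(i), further blocks with $\lambda_3\ge60d$ kill that system. So $\lambda_3(\cR')\ge N''+64d$ suffices. This follows from \eqref{eq:surplus} and \eqref{eq:bounds}, because $N_1-N_0/2=(d+1)(d-2)/4\ge75d+3$.

Let $n\ge4$. For an integer $\xi>2m+1$, put $\omega(\xi)=n/j$, where $j\le n$ is maximal with $\xi>N(j-1,e)+2m$. For $\xi\le2m+1$, put $\omega(\xi)=n+1$. The function $\omega$ is nonincreasing. By Lemma \ref{lem:ranks}(i) and (ii), a block of weight $k$ either kills a given subspace of $P_e$ of dimension $\xi$, or has rank at least $(kn+1)/\omega(\xi)$ on it. In the latter case it lowers $\Phi(\xi)=\omega(1)+\dots+\omega(\xi)$ by at least $kn+1$. It is thus enough to show that $\lambda_n(\cR')\ge\Phi(N'')$.

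Since $N(j,e)-N(j-1,e)=N(j,e-1)$, we have
\[
\Phi(N'')\le(n+1)(2m+1)+N''+\sum_{j=1}^{n-1}\frac{n-j}{j}\,N(j,e-1).
\]
The terms with $j\le2$ add up to at most $nd^2$. The others add up to at most $N_1/3$, by the identity $\sum_{j=0}^{n-1}(n-j)N(j,e-1)=N(n-1,e+1)=N_1$. From $n,d\le m/4$, $nd<m$, and $m\ge17$, we get $(n+1)(2m+1)+nd^2+n\le m^2$. Hence
\[
\Phi(N'')\le N''+\tfrac13N_1+m^2-n .
\]
By \eqref{eq:surplus}, \eqref{eq:bounds}, and \eqref{eq:adm}, this is at most $\lambda_n(\cR')$.
\end{proof}

Let $V=S_d(U)/S_d(H)$. It has dimension $N'$, and its dual is $z_nP_{d-1}$. To each block of $\cB\cup\cC$ we attach a subspace $J\subseteq V$. For a block of $\cC$ with set of lifted marks $E$, take generic linear forms in $H$, let $Q^\circ$ be the space $Q$ of the corresponding block of $\cC^\circ$, and put
\[
J=x\Bigl(Q^\circ+\sum_{j\in E}g_jH\Bigr)+\langle x^2g_j\mid j\in E\text{ vertical}\rangle .
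\]
For a double point of $\cB$, put $J=xy^{d-2}H$ with $y\in H$ generic. This is the same formula for $f=y^d$ and one bent mark.

We have $N(n-1,d-2)\ge N_1/n\ge2m$. So Lemma \ref{lem:ranks}(iii) applies to $P_{d-1}(n-1)$. It shows that each $J$ has dimension at most $m$, and that these dimensions add up to $\mu$. Likewise, Lemma \ref{lem:ranks}(ii) and the degeneration of $z_nP_{d-1}$ to $P_{d-1}$ show that the space $T$ of a generic block of weight $k$ has an image of dimension $kn+1$ in $V$.

\begin{lemma}\label{lem:residual}
Let $W\subseteq V$ be the sum of the spaces $J$ and the images of the spaces $T$ of $\cR$. Then $\dim W\ge\min\{\lambda_n(\cR)+\mu,\ N'-K\}$.
\end{lemma}

\begin{proof}
Let $n=3$, and let $L\subseteq z_3P_{d-1}$ be the system left by $\cR$. By Lemma \ref{lem:three}, $\dim L\le\max\{N'-\lambda_3(\cR),15d\}$. By \eqref{eq:total} and Lemma \ref{lem:fill}, the map $\varphi\mapsto\partial_3\varphi|_{z_3=0}$ embeds $L$ in $P_{d-1}(2)$. There are no vertical marks, so the spaces $J$ act through this embedding. Impose them one at a time. By Lemma \ref{lem:ranks}(iii) in the plane, each has rank equal to its dimension as long as the remaining system has dimension at least $d+2m=7d+2$. The final dimension is therefore at most $\max\{N'-\lambda_3(\cR)-\mu,15d\}$. We conclude by \eqref{eq:bounds}.

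Let $n\ge4$. We adapt the stationarity argument of \cite{BC1,BC2} to the stabilizer $G\subset GL(U)$ of $H$. Choose a maximal $\cR'\subseteq\cR$ with
\[
\lambda_n(\cR')+\mu\le N'-m^2 .
\]
The empty collection qualifies, since $N'\ge N_1\ge\frac94m^2$. Either $\cR'=\cR$, or $\lambda_n(\cR')+\mu\ge N'-m^2-m\ge N'-K$. It thus suffices to prove that the spaces $J$ and the images of the blocks of $\cR'$ form a direct sum. In both cases Lemma \ref{lem:fill} applies to $\cR'$.

Each of these spaces is a generic member of an irreducible $G$-invariant family of subspaces of $V$ of dimension at most $m$. Suppose that one of them, say $Z$, meets the sum $Y$ of the others nontrivially. As long as adding to $Y$ a further generic member of one of the families increases $\dim(Z\cap Y)$, we add one. This stops after at most $m-1$ additions. At that point we still have
\begin{equation}\label{eq:small}
\dim(Z+Y)\le N'-m^2+(m-1)m<N' .
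\end{equation}

Let $Y'$ arise from $Y$ by replacing one summand with a new generic member of its family. The spaces $Z\cap Y$ and $Z\cap Y'$ lie in $Z\cap(Y+Y')$, and all three have the same dimension. So they coincide. Replacing the summands one after another, we find that $Z\cap Y$ is contained in the sum for a generic new choice of all summands. The vectors with this property form a $G$-invariant subspace of $V$, which is therefore nonzero.

Every nonzero $G$-invariant subspace of $V$ contains $V_1=xS_{d-1}(H)$. Indeed, repeated application of $x_0\,\partial/\partial x$ produces a nonzero vector of $V_1$, and $V_1$ is irreducible under $GL(H)$. Hence $V_1\subseteq Y$. By Lemma \ref{lem:fill}, $Z+Y$ maps onto $V/V_1$, the dual of $z_n^2P_{d-2}$. So $Z+Y=V$, which contradicts \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Write $S_d(U)=S_d(H)\oplus xS_{d-1}(U)$, and identify the second summand with $V$. For $t\ne0$, let $A_t$ be the linear automorphism that multiplies $S_d(H)$ by $t^3$ and fixes $V$. We specialize the blocks, apply $A_t$, divide generators by suitable powers of $t$, and let $t\to0$. By semicontinuity and Remark \ref{rem:collision}, $\rk(\cS,P_d)$ is at least the dimension of the span of the limits.
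\begin{itemize}
\item[--] A block of $\cR$ stays generic. In the limit we get its image in $V$.
\item[--] A block of $\cA$ is given generic linear forms in $H$. We get $QH$ and $xQ$.
\item[--] For a double point of $\cB$, take $\ell=y+t^2x$ with $y\in H$. For $u\in H$,
\[
A_t(\ell^{d-1}u)=t^2(d-1)xy^{d-2}u+O(t^3),\qquad
A_t\bigl(\ell^{d-1}(\ell-dt^2x)\bigr)=t^3y^d+O(t^4).
\]
We get $J$ and $y^d$.
\item[--] For a block of $\cC$, take $v_j=x$ at the vertical marks and $v_j=y_j+t^2x$, with $y_j\in H$, at the bent marks. All other linear forms are generic in $H$. This gives $Q^\circ H$, $xQ^\circ$, and $xg_jU$ for each vertical mark. For a bent mark and $u\in H$,
\[
A_t(v_jg_ju)=t^2xg_ju+t^3y_jg_ju,\qquad
A_t\bigl(v_jg_j(y_j-t^2x)\bigr)=t^3y_j^2g_j-t^4x^2g_j .
\]
Altogether we get $Q^\circ H$, the space $J$, and one form $y_j^2g_j$ for each bent mark.
\end{itemize}
The limits span a space $W_0\oplus W_1$ with $W_0\subseteq S_d(H)$ and $W_1\subseteq V$. We bound the two summands for generic parameters.

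We claim that $W_0=S_d(H)$. Let $W^\circ\subseteq W_0$ be the span of the blocks of $\cA\cup\cC^\circ$ in $H$. By hypothesis and \eqref{eq:balance}, it has codimension $|\cB|+c$. In type A, the $|\cB|$ generic powers $y^d$ span the quotient. In type B, let $I$ be a set of bent marks. The span of $\cA\cup\cC^I$ in $H$ is contained in $W^\circ+\sum_{j\in I}g_jS_2(H)$. By $\TT(n-1;\cA\cup\cC^I)$, the image of $\sum_{j\in I}g_jS_2(H)$ in $S_d(H)/W^\circ$ therefore has dimension at least
\[
\min\{(n-1)|I|,\ c\}\ge|I| .
\]
Rado's theorem \cite{Rado} states that finitely many sets of vectors have linearly independent representatives if any $i$ of the sets span a space of dimension at least $i$. Since squares span $S_2(H)$, the $c$ forms $y_j^2g_j$ are independent modulo $W^\circ$ for suitable $y_j$, and hence for generic $y_j$. This proves the claim.

The space $W_1$ is the sum of $W$ and the spaces $xQ$ of $\cA$. By Lemma \ref{lem:fill}, the map $\varphi\mapsto\partial_n\varphi|_{z_n=0}$ embeds $(z_nP_{d-1})(-W)$ in $P_{d-1}(n-1)$. This system does not depend on the linear forms of $\cA$. So Lemma \ref{lem:ranks}(i) gives $\dim W_1=\min\{\dim W+K,N'\}$. By Lemma \ref{lem:residual} and \eqref{eq:total},
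\[
\dim W_0+\dim W_1\ge N_0+\min\{\lambda_n(\cR)+\mu+K,\ N'\}=\min\{\lambda_n(\cS),N(n,d)\}.\qedhere
\]
\end{proof}

\section{The base cases: Proof of Theorem \ref{thm:main}}\label{sec:base}

\subsection{One block in the plane}
Let $n=2$. Row $i$ of a staircase consists of its monomials $z_1^az_2^i$. We denote their number by $b_i$. The nonzero $b_i$ are strictly decreasing, and the largest degree in the staircase is $b_0-1$.

\begin{lemma}\label{lem:one}
Let $L\subseteq P_e(2)$ be any subspace, with $e\le d$. A generic block of weight $k$ has rank at least $\min\{2k+1,\ \dim L,\ k+\dim L-e\}$ on $L$.
\end{lemma}

\begin{proof}
Consider the functionals of Lemma \ref{lem:divide}(i) other than $\varphi(0)$. Give weight one to an unmarked point and weight two to a marked point. It suffices to prove the following: on any $l$-dimensional subspace $L\subseteq P_e$ containing $1$, generic points of total weight $k$ have rank at least
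\[
\min\{2k,\ l-1,\ k+l-e-1\}.
\]
We use induction on $k$, the case $k=0$ being trivial. We may assume that $L$ is a staircase and that $e=b_0-1$. We place points on the $z_1$-axis, with directions along this axis. Their functionals then involve only rows $0$ and $1$.

If $b_2=0$, place all points on the axis. By Hermite interpolation the rank is $\min\{k,b_0-1\}+\min\{k,b_1\}$, which is the stated bound.

Let $b_2\ge1$, so that $l\ge3b_2+3$. Place one point, of weight $\nu\in\{1,2\}$, at $(a,0)$. It imposes $2\nu$ conditions. As $a\to\infty$, the remaining system tends to the monomial system $L'$ with rows of lengths $b_0-\nu,\ b_1-\nu,\ b_2,\ b_3,\dots$. If $L'$ degenerates to a subspace of $P_{e'}$, then by induction the total rank is at least
\[
\min\{2k,\ l-1,\ k-\nu+l-e'-1\}.
\]
This suffices if $e'=e-\nu$. It also suffices if $l\ge2(e'+\nu)$, because the last entry is then at least $k+\lfloor(l-1)/2\rfloor\ge\min\{2k,l-1\}$.

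We can always take $e'=\max\{e-\nu,b_2+1\}$. So we are done unless $l<2(b_2+1+\nu)$. This happens only if $\nu=2$ and $L$ has rows $(3,2,1)$, $(4,2,1)$, or $(4,3,2)$. Translation in $z_2$ then degenerates $L'$ to the system with rows $(1,1)$, $(2,1)$, or $(2,2,1)$, respectively. So we can take $e'=1,1,2$, and $l\ge2(e'+2)$ holds in each case.
\end{proof}

\subsection{Several blocks in the plane}
For a collection with weights $k_1,\dots,k_s$, put $\theta_i=\sum_{j>i}(k_j+1)$. We call its ordering \emph{good} if, for all $1\le i<s$,
\begin{equation}\label{eq:good}
\theta_i\ge k_i+1,\qquad\text{and}\qquad \theta_i\ge k_i+2\ \text{ if } k_i\le2 .
\end{equation}
If some weight is at least three, then the increasing order is good. If the weights that occur are exactly $1$ and $2$, then any order ending in $1,2$ is good.

The proof of the next lemma removes one block at a time from a staircase, in the spirit of the reduction methods of Dumnicki \cite{Dum} and Ro\'e \cite{Roe}.

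\begin{lemma}\label{lem:several}
Let $\cS$ be a nonempty collection with a good ordering. Then $\cS$ kills every subspace $L\subseteq P_e(2)$ with $e\le d$, $e<\theta_0$, and $\dim L\le\lambda_2(\cS)$.
\end{lemma}

\begin{proof}
For $s=1$ this is Lemma \ref{lem:one}. Let $s\ge2$, and write $k=k_1$ and $\theta=\theta_1$. We may assume that $L$ is a staircase. Note that $e\le k+\theta$ and $\dim L\le2k+2\theta$. We first show that the first block kills the span $L_+$ of the monomials of $L$ of degree at least $\theta$.

The rows that meet $L_+$ are rows $0,\dots,j-1$ for some $j$. For $i<j$, write $b_i=\theta-i+h_i$. Then $k+1\ge h_0\ge h_1\ge\dots\ge1$, and
\[
(i+1)h_i\le h_0+\dots+h_i\le2k-(i-1)\theta+\binom{i+1}{2}.
\]
We combine this with \eqref{eq:good}.
\begin{itemize}
\item[--] For $i=1$, the right-hand side is $2k+1$. So $h_1\le k$.
\item[--] For $i=2$, it is at most $k+2$, and at most $2$ if $k=1$. So $k\ge2$ and $h_2\le k-1$.
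\item[--] For $i=3$, it is at most $4$, with equality only if $k\ge3$. So $h_3=1\le k-2$.
\item[--] For $i=4$, it is at most $4$, which is impossible. So $j\le4$.
\end{itemize}
Since $\theta\ge3$, row $i$ of $L_+$ has exactly $h_i$ monomials. We have shown that $\dim L_+\le2k+1$ and that $h_i+i\le k+1$ for all $i<j$. Translation in $z_1$ therefore degenerates $L_+$ to a subspace of $P_k$. By Lemma \ref{lem:one}, the space $T$ of the first block kills $L_+$.

Consequently, every nonzero element of $L(-T)$ has a term of degree less than $\theta$. Passing to forms of lowest degree degenerates $L(-T)$ to a subspace of $P_{\theta-1}$. By Lemma \ref{lem:one} again,
\[
\dim L(-T)\le\max\{\dim L-2k-1,\ \theta\}\le\sum_{i\ge2}(2k_i+1).
\]
By induction, the remaining blocks kill $L(-T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
For $n=1$, the nonzero staircases are the spaces $P_{e'}$. By Lemma \ref{lem:divide} and Hermite interpolation, a block of weight $k$ has rank $\min\{k+1,\dim L\}$ on every system $L$. The claim follows.

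Let $n=2$. If all weights are one, the claim is the Alexander--Hirschowitz theorem in degree $e$. If all weights are two, then collisions specialize each block to $\ell^{d-2}\langle\ell,v\rangle U$. This space imposes the conditions $\varphi(a)$, $\partial_i\varphi(a)$, and $\partial_v\partial_i\varphi(a)$, whatever the value of $d$. On $P_e$, these are the conditions imposed by a generic tangent space to $CV_{2,(e-1,1)}$. By \cite{Ballico} and \cite[Theorem 1.1]{AV}, the variety $\sigma_s(CV_{2,(e-1,1)})$ is nondefective unless $(e,s)=(3,2)$.

In all other cases, $\cS$ has a good ordering. Put $\lambda=\lambda_2(\cS)$, so that $\lambda\le2\theta_0-1$. If $\lambda\ge N(2,e)$, then $\theta_0>N(2,e)/2\ge e+1$, and $\cS$ kills $P_e$ by Lemma \ref{lem:several}. If $\lambda<N(2,e)$, note that $N(2,\theta_0-1)\ge2\theta_0-1\ge\lambda$. Hence $P_e\cap P_{\theta_0-1}$ has a subspace of dimension $\lambda$. By Lemma \ref{lem:several}, $\cS$ kills this subspace, so $\rk(\cS,P_e)=\lambda$.
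\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (iii) is Proposition \ref{prop:base} with $e=d$. The two exceptions are known to be defective \cite{AH95,CGG}.

For (i), by Proposition \ref{prop:base} and Corollary \ref{cor:induction}(i), it suffices to verify \eqref{eq:adm} for $d\ge600$ and $n\ge4$. For $n=4$, we have $N_0\ge d^3/6\ge100d^2\ge6(4d+1)^2$. When $n$ increases by one, $N_0$ is multiplied by $1+d/n$, while $(n+2)m^2$ is multiplied by at most $(1+1/n)^3\le1+7/n$. This proves the first inequality. It implies $N_1=N_0d/(n+d-1)\ge5m^2$, because $(n-3)d\ge5n$. Hence
\[
\frac23N_1-\frac{N_0}{n-1}=\Bigl(\frac23-\frac1d-\frac1{n-1}\Bigr)N_1\ge\frac3{10}\cdot5m^2=\frac32m^2 .
\]

Part (ii) follows from (i) and from Corollary \ref{cor:induction}(ii), applied to the finitely many degrees $4\le d<600$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
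Massarenti and Mella \cite[Theorem 1.5]{MM} proved the following. Let $X\subset\P^N$ be irreducible and nondegenerate, with a generically finite Gauss map. If $(s+1)(\dim X+1)\le N+1$ and $\sigma_{s+1}(X)$ is nondefective, then a generic point of $\sigma_s(X)$ has a unique decomposition into $s$ points of $X$.

By Theorem \ref{thm:main}, only the Gauss map needs to be checked. The greatest common divisor of the tangent space $T$ at a generic $f=\prod\ell_j^{d_j}$ is $g=\prod\ell_j^{d_j-1}$. The common zero locus of $T/g$ is the union of the linear spaces $\{\ell_i=\ell_j=0\}$ with $i<j$. For $k\ge3$ and $n\ge2$, each hyperplane $\{\ell_i=0\}$ is spanned by two of these components. Thus $T$ determines $[f]$ up to finitely many choices.
\end{proof}

\end{document}
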